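\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{url}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\sech}{sech}

\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\title{\bf An elementary proof of the variational characterization of KdV 2-soliton profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Albert and Nguyen proved that the 2-soliton profiles of the KdV equation minimize one polynomial conservation law globally when the two preceding ones are fixed. They also proved that minimizing sequences converge in $H^2$ to the set of these profiles, and determined the constraints for which no minimizer exists. We give a short proof of their full theorem, based on the Riccati equation and a sum-of-squares identity. It requires no profile decomposition, no Euler--Lagrange equation, and no scattering theory.
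\end{abstract}

\section{Introduction}

The link between multi-solitons of the Korteweg--de Vries (KdV) equation and its conservation laws $E_2,E_3,E_4,\dots$ goes back to Lax \cite{L}, who found that the profiles solve the Euler--Lagrange equations of constrained problems formed from these functionals. Benjamin \cite{Be} and Bona \cite{Bo} derived the stability of one soliton from a local minimizing property. Maddocks and Sachs \cite{MS} did the same for $N$ solitons, which locally minimize $E_{N+2}$ when $E_2,\dots,E_{N+1}$ are fixed.

The global problem for $N=2$ was solved by Albert and Nguyen \cite{AN}, whose result is Theorem \ref{main} below. Their proof combines a profile decomposition, the classification in \cite{Al} of all $H^2$ solutions of a fourth-order Euler--Lagrange equation, and a detailed study of an extremal problem for power sums. Laurens \cite{Lau} then treated all $N$. He identifies the minimizers by means of the Zakharov--Faddeev trace formulas \cite{ZF}, inverse scattering, and complex analysis, and he handles minimizing sequences by concentration compactness. Killip and Vi\c san \cite{KV} had earlier used scattering theory and concentration compactness for a different variational problem, posed in $H^{-1}$.

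In this paper we prove the theorem of \cite{AN} without any of these tools. We remove solitons from an arbitrary $H^2$ function one at a time, by solving Riccati equations. A sum-of-squares identity controls what is left over, and the sign of a single polynomial settles the problem for power sums. The solitons are then put back by an explicit formula, which is stable uniformly in their positions. This makes it unnecessary to extract profiles, or to distinguish solitons that stay together from solitons that separate. Beyond calculus, Sobolev embedding, and the comparison theorem for first-order ordinary differential equations, we use only textbook facts about the bottom of the spectrum of a Schr\"odinger operator.

Several of the ideas are borrowed. The removal of solitons is the commutation method of Darboux and Crum \cite{Cr}. Schmincke \cite{Sch} and Benguria and Loss \cite{BL} iterated it to bound eigenvalue sums, and the case $k=2$ of \eqref{drop} below is the main computation in the scalar part of \cite{BL}. The behavior of the higher conservation laws under this substitution goes back to Miura, Gardner, and Kruskal \cite{MGK}, and versions of Lemma \ref{ground} for rough potentials are in \cite{KPST,BK}. Transformations of this kind were used to prove stability in \cite{MV,BK} for one KdV soliton, and in \cite{MP,KT} for solitons and multi-solitons of the cubic Schr\"odinger equation. The formula in Lemma \ref{super} is a form of the classical superposition principle \cite{WE}. The use of wave packets and of repeated solitons in Section \ref{sec:inf} follows \cite{Lau}. So does the idea of treating power sums by an argument about signs, which is credited there to Steinig \cite{St}. What we add is the identity \eqref{sos}, the inequality \eqref{key}, and the uniform reconstruction in Section \ref{sec:proof}.

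One limitation should be noted. The identity \eqref{sos} is specific to $E_4$, so we do not recover the results of \cite{Lau} for $N\ge3$.

Section \ref{sec:main} states the theorem. Section \ref{sec:ric} collects what is needed about Riccati equations, Section \ref{sec:inf} computes the constrained infimum, and Section \ref{sec:proof} completes the proof.

\bigskip

\noindent{\it Notation.} All functions are real-valued, and integrals without limits are over $\R$. We write $H^k$ for the Sobolev space $H^k(\R)$, $\|\cdot\|$ for the $L^2$ norm, and $\|\cdot\|_\infty$ for the supremum norm. Functions in $H^1$ tend to zero at infinity and satisfy $\|f\|_\infty^2\le\|f\|\,\|f'\|$.

\section{Statement of main result}\label{sec:main}

The conservation laws of the KdV equation $u_t+uu_x+u_{xxx}=0$ that concern us are
\begin{gather*}
E_2(u)=\int\tfrac12u^2,\qquad E_3(u)=\int\left(\tfrac12u_x^2-\tfrac16u^3\right),\\
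E_4(u)=\int\left(\tfrac12u_{xx}^2-\tfrac56uu_x^2+\tfrac5{72}u^4\right).
\end{gather*}
They are Lipschitz on bounded subsets of $H^2$, and $E_4(u)-\frac12\|u_{xx}\|^2$ is Lipschitz on bounded subsets of $H^1$.

Given $0\le C_1<C_2$, put $\alpha=\sqrt{C_1}/2$ and $\beta=\sqrt{C_2}/2$. For $\gamma_1,\gamma_2\in\R$ let
\begin{equation}\label{profile}
\begin{gathered}
\psi=12(\Delta'/\Delta)',\qquad \Delta=y_1y_2'-y_1'y_2,\\
y_1=\cosh\alpha(x-\gamma_1),\qquad y_2=\sinh\beta(x-\gamma_2).
\end{gathered}
\end{equation}
Denote by $S(C_1,C_2)$ the set of these $\psi$ as $\gamma_1$ and $\gamma_2$ vary. For $C_1>0$ they are the {\it 2-soliton profiles}. The set $S(C):=S(0,C)$ consists of the {\it 1-soliton profiles} $3C\sech^2(\sqrt C(x-\gamma)/2)$. As we check in Lemma \ref{values}, $E_k$ is constant on $S(C_1,C_2)$ for $k=2,3,4$, with value
\begin{equation}\label{Ek}
E_k(C_1,C_2)=(-1)^k\frac{36}{2k-1}\left(C_1^{(2k-1)/2}+C_2^{(2k-1)/2}\right).
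\end{equation}
We write $E_k(C)=E_k(0,C)$.\footnote{The arXiv text of \cite{AN} has $5/32$ in place of $5/72$ in $E_4$, and has $3$ and $\sqrt{C_j}$ in place of $12$ and $\sqrt{C_j}/2$ in the profiles. These are misprints. The normalization above is the one in which $E_4$ is conserved and in which \eqref{Ek}, used throughout \cite{AN}, holds.}

Set
$$
\mu=\tfrac{36}5\left(\tfrac1{12}\right)^{5/3},\qquad \Sigma=\{(a,b): a>0,\ b\ge-\mu a^{5/3}\},
$$
and for $(a,b)\in\Sigma$ define
$$
J(a,b)=\inf\{E_4(u): u\in H^2,\ E_2(u)=a,\ E_3(u)=b\}.
$$
The constructions in Section \ref{sec:inf} show in particular that this set is not empty.

\begin{defn}
A {\rm minimizer} for $J(a,b)$ is a function $u\in H^2$ at which $(E_2,E_3,E_4)$ equals $(a,b,J(a,b))$. A {\rm minimizing sequence} is a sequence in $H^2$ along which $(E_2,E_3,E_4)$ tends to $(a,b,J(a,b))$. A sequence $\{u_n\}$ {\rm converges to a set} $S$ if $d(u_n,S):=\inf_{\psi\in S}\|u_n-\psi\|_{H^2}$ tends to $0$.
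\end{defn}

\begin{thm}[\cite{AN}]\label{main}
Let $(a,b)\in\Sigma$.
\begin{enumerate}
\item Suppose $b=-\mu a^{5/3}$, and let $C=(a/12)^{2/3}$. Then $J(a,b)=E_4(C)$, all elements of $S(C)$ are minimizers, and all minimizing sequences converge to $S(C)$.

\item Suppose $-\mu a^{5/3}<b<-2^{-2/3}\mu a^{5/3}$. Then exactly one pair $0<C_1<C_2$ satisfies $E_2(C_1,C_2)=a$ and $E_3(C_1,C_2)=b$. For this pair $J(a,b)=E_4(C_1,C_2)$, all elements of $S(C_1,C_2)$ are minimizers, and all minimizing sequences converge to $S(C_1,C_2)$.

\item Suppose $b\ge-2^{-2/3}\mu a^{5/3}$. Then $J(a,b)$ has no minimizer in $H^2$.
\end{enumerate}
\end{thm}

The proof also gives the value of $J$ on all of $\Sigma$ (Propositions \ref{Jneg} and \ref{Jpos}). As in \cite{AN}, the case $N=2$ of the stability theorem of \cite{MS} follows.

\begin{cor}\label{stab}
Let $0<C_1<C_2$ and $S=S(C_1,C_2)$. For each $\epsilon>0$ there is an $\eta>0$ such that every $H^2$ solution of KdV with $d(u(0),S)<\eta$ satisfies $d(u(t),S)<\epsilon$ for all $t$.
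\end{cor}

From now on we work with the potential $q=-u/6$ and the functionals $I_k(q)=E_k(-6q)$. Thus
\begin{gather*}
I_2(q)=18\int q^2,\qquad I_3(q)=18\int\left(q'^2+2q^3\right),\\
I_4(q)=18\int\left(q''^2+10qq'^2+5q^4\right).
\end{gather*}
We also put
$$
e_k(\kappa)=(-1)^k\frac{36}{2k-1}(2\kappa)^{2k-1},
$$
so that the right side of \eqref{Ek} is $e_k(\alpha)+e_k(\beta)$.

Here is an outline of the proof. To each $q\in H^2$ we attach potentials $q=q_1,q_2,\dots$ and numbers $\kappa_1\ge\kappa_2\ge\dots\ge0$, such that passing from $q_i$ to $q_{i+1}$ subtracts $e_k(\kappa_i)$ from $I_k$. For $b<0$, the inequality \eqref{key} shows that along a minimizing sequence the $\kappa_i$ tend to explicit limits. In part 3 of the theorem the first two limits are equal, while no single potential has $\kappa_1=\kappa_2>0$. (The case $b\ge0$ follows directly from \eqref{sos}.) In parts 1 and 2 the first two limits are $\beta$ and $\alpha$, and this forces $q_3\to0$. Finally, $q-q_3$ is a rational function of the solutions of two Riccati equations. Their coefficients are nearly constant, so these solutions are uniformly close to hyperbolic tangents, and $q$ is close to a soliton profile.

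\section{Riccati equations}\label{sec:ric}

For $q\in H^2$, the self-adjoint operator $-d^2/dx^2+q$ has essential spectrum $[0,\infty)$. We may therefore define $\kappa(q)\ge0$ by
$$
-\kappa(q)^2=\inf\left\{\int\left(f'^2+qf^2\right): f\in H^1,\ \|f\|=1\right\}.
$$
If $\kappa(q)>0$, then $-\kappa(q)^2$ is an eigenvalue with a strictly positive eigenfunction. See \cite[Sections XIII.4 and XIII.12]{RS} for these facts.

If $\kappa(q)=0$, the equation $\phi''=q\phi$ still has a positive solution, by the following standard argument. A nontrivial solution cannot have two zeros. Otherwise its restriction to the interval between them, extended by zero, would attain the infimum and hence solve the equation on $\R$, contradicting uniqueness for the initial-value problem. So for $n\ge1$ there is a solution $\phi_n$, positive on $(-n,\infty)$, with $\phi_n(-n)=0$ and $\phi_n(0)^2+\phi_n'(0)^2=1$. A subsequence converges to a nontrivial solution $\phi\ge0$. This is positive, since any zero would be a double zero.

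We shall twice use the following observation:
\begin{equation}\label{apriori}
\text{if $w\in C^1(\R)$ and $|w^2\pm w'|\le M^2$ on $\R$, then $|w|\le M$.}
\end{equation}
Here either sign may be chosen. Indeed, where $|w|>M$ we have $|w'|\ge w^2-M^2$, so $w$ would blow up at a finite distance to the left or to the right.

\begin{defn}
A {\rm kink of height} $\kappa\ge0$ is a function $w\in C^1(\R)$ such that $w(x)\to\mp\kappa$ as $x\to\pm\infty$, and such that $w'$ and $v:=w^2-\kappa^2$ belong to $H^2$.
\end{defn}

\begin{lem}\label{ground}
Let $q\in H^2$ and $\kappa=\kappa(q)$. There is a kink $w$ of height $\kappa$ with $q=v+w'$. The potential $\tilde q=v-w'$ satisfies $\kappa(\tilde q)\le\kappa$, and the inequality is strict if $\kappa>0$.
\end{lem}

\begin{proof}
Take a positive solution of $\phi''=(q+\kappa^2)\phi$, with $\phi\in L^2$ if $\kappa>0$, and put $w=\phi'/\phi$. Then $q=v+w'$, and $w$ is bounded by \eqref{apriori}. In the identity $q^2=v^2+w'^2+2vw'$, the last term is the derivative of the bounded function $\frac23w^3-2\kappa^2w$. Hence $v,w'\in L^2$. It follows in turn that
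$$
v'=2ww',\qquad w''=q'-v',\qquad v''=2w'^2+2ww'',\qquad w'''=q''-v''
$$
lie in $L^2$. In particular $w^2\to\kappa^2$ at $\pm\infty$. If $\kappa>0$, the signs of the two limits of $w$ are determined by the condition $\phi\in L^2$. So $w$ is a kink.

For $f\in H^1$, integration by parts gives
$$
\int\left(f'^2+(\tilde q+\kappa^2)f^2\right)=\int(f'+wf)^2\ge0,
$$
whence $\kappa(\tilde q)\le\kappa$. If $\kappa(\tilde q)=\kappa>0$, the corresponding eigenfunction satisfies $f'+wf=0$ and is a multiple of $1/\phi$. This is impossible, since $\phi$ and $1/\phi$ cannot both lie in $L^2$.
\end{proof}

\begin{lem}\label{ident}
Let $w$ be a kink of height $\kappa$. Then for $k=2,3,4$,
\begin{equation}\label{drop}
I_k(v+w')-I_k(v-w')=e_k(\kappa).
\end{equation}
The averages $G_k=\frac12\left[I_k(v+w')+I_k(v-w')\right]$ satisfy, for every $\lambda\in\R$,
\begin{equation}\label{Gpos}
G_3\ge-6\kappa^2G_2,\qquad G_4-2\lambda G_3+\lambda^2G_2\ge-2\kappa^4G_2+18\int v^4.
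\end{equation}
\end{lem}

\begin{proof}
Substitute $q=v+w'$ in the three densities $q^2$, $q'^2+2q^3$, and $q''^2+10qq'^2+5q^4$, using $v'=2ww'$ and $v''=2w'^2+2ww''$. Split each result into parts that are even and odd under $w\mapsto-w$. The odd parts are
\begin{align*}
o_2&=2vw',\\
o_3&=6v^2w'+2v'w''+2w'^3=6v^2w'+(2ww'^2)',\\
o_4&=20v^3w'+2v''w'''+10w'(w''^2+v'^2)+20vv'w''+20vw'^3\\
&=20v^3w'+\left(4w'^2w''+2ww''^2+20vww'^2\right)'.
\end{align*}
The left side of \eqref{drop} is $36\int o_k$. The exact derivatives integrate to zero, because $w$ is bounded and $v,w',w''\in H^1$. Moreover
$$
\int v^jw'=\int_\kappa^{-\kappa}(t^2-\kappa^2)^j\,dt=\tfrac43\kappa^3,\quad-\tfrac{16}{15}\kappa^5,\quad\tfrac{32}{35}\kappa^7\qquad(j=1,2,3).
$$
This proves \eqref{drop}.

Next, $G_k=18\int p_k$, where the $p_k$ are the even parts:
\begin{align*}
p_2&=w'^2+v^2,\\
p_3&=w''^2+(4w^2+6v)w'^2+2v^3,\\
p_4&=w'''^2+(4w^2+10v)w''^2+48ww'^2w''+9w'^4+(40w^2v+30v^2)w'^2+5v^4.
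\end{align*}
Since $v\ge-\kappa^2$, we have $p_3\ge-6\kappa^2p_2$, which gives the first inequality in \eqref{Gpos}. The second comes from the pointwise identity
\begin{equation}\label{sos}
\begin{aligned}
p_4-2\lambda p_3+\lambda^2p_2={}&\left(w'''-5vw'+\lambda w'\right)^2+\left(2ww''+w'^2-2v^2+\lambda v\right)^2\\
&+(v^2+8w^2v)w'^2+v^4+T_0'-2\lambda T_1',
\end{aligned}
\end{equation}
where $T_0=10vw'w''+8ww'^3+8v^2ww'$ and $T_1=w'w''+2vww'$. To verify it, expand the squares and compare powers of $\lambda$, using
\begin{align*}
T_0'&=10vw'w'''+10vw''^2+44ww'^2w''+8w'^4+8v^2ww''+(32w^2v+8v^2)w'^2,\\
T_1'&=w'w'''+w''^2+2vww''+(4w^2+2v)w'^2.
\end{align*}
Now $T_0$ and $T_1$ vanish at infinity, and $v^2+8w^2v=9v^2+8\kappa^2v\ge-2\kappa^4$. Integrating \eqref{sos} therefore completes the proof.
\end{proof}

Given $q\in H^2$, we apply Lemma \ref{ground} repeatedly, starting from $q_1=q$ and making an arbitrary choice whenever the kink is not unique. This produces potentials $q_i\in H^2$ and kinks $w_i$ of heights $\kappa_i=\kappa(q_i)$ such that
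\begin{equation}\label{chain}
q_i=w_i^2-\kappa_i^2+w_i',\qquad q_{i+1}=w_i^2-\kappa_i^2-w_i'\qquad(i\ge1).
\end{equation}
The sequence $\{\kappa_i\}$ is nonincreasing, and $\kappa_2<\kappa_1$ unless $\kappa_1=0$. The next proposition takes the place of the trace formulas of \cite{ZF}.

\begin{prop}\label{trace}
For every $q\in H^2$ we have $\sum\kappa_i^3<\infty$ and
$$
I_k(q)=\sum_{i=1}^\infty e_k(\kappa_i)+R_k\qquad(k=2,3,4),
$$
where $R_2,R_3,R_4\ge0$. Furthermore,
\begin{equation}\label{strict}
I_4(q)-2\lambda I_3(q)+\lambda^2I_2(q)>0\qquad\text{if $q\ne0$ and $\lambda\ge0$.}
\end{equation}
\end{prop}

\begin{proof}
By \eqref{drop}, $I_k(q_{n+1})=I_k(q)-\sum_{i\le n}e_k(\kappa_i)$. Since $I_2\ge0$, the series $\sum\kappa_i^3$ converges. Hence $\kappa_n\to0$, and $I_k(q_n)$ has a limit $R_k$, with $R_2\ge0$. The average $G_k$ belonging to $w_n$ is $\frac12[I_k(q_n)+I_k(q_{n+1})]$, which has the same limit. So \eqref{Gpos} yields $R_3\ge0$ and
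$$
R_4-2\lambda R_3+\lambda^2R_2\ge0\qquad\text{for all }\lambda\in\R.
$$
In particular $R_4\ge0$.

For $\lambda\ge0$, the function $e_4-2\lambda e_3+\lambda^2e_2$ is positive on $(0,\infty)$. This proves \eqref{strict} when $\kappa_1>0$. When $\kappa_1=0$, the averages belonging to $w_1$ equal $I_k(q)$. By \eqref{Gpos}, the left side of \eqref{strict} is then at least $18\int w_1^8$, which is positive if $q\ne0$.
\end{proof}

The remaining lemmas serve to recover $q_1$ from $q_3$. Define
$$
\Phi(\delta,w,z)=\delta\,\frac{(\delta+w^2)z^2-1}{(1-wz)^2}.
$$

\begin{lem}\label{super}
Let $r$ be continuous, let $\kappa_1,\kappa_2$ be constants, and put $\delta=\kappa_1^2-\kappa_2^2$. Suppose that
$$
w'=w^2-(\kappa_2^2+r),\qquad z'=(\kappa_1^2+r)z^2-1,\qquad wz<1
$$
on $\R$. Then $\sigma=\delta z/(1-wz)$ satisfies
$$
\sigma'=\Phi(\delta,w,z)=\sigma^2-2w\sigma-\delta.
$$
\end{lem}

\begin{proof}
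We have $\sigma'=\delta(z'+w'z^2)/(1-wz)^2$, and
\[
z'+w'z^2=(\delta+w^2)z^2-1=\delta z^2-2wz(1-wz)-(1-wz)^2.\qedhere
\]
\end{proof}

For $0\le\alpha<\beta$ and $\gamma_1,\gamma_2\in\R$, put $\delta_0=\beta^2-\alpha^2$ and
\begin{equation}\label{WZ}
W=-\alpha\tanh\alpha(x-\gamma_1),\qquad Z=-\beta^{-1}\tanh\beta(x-\gamma_2).
\end{equation}

\begin{lem}\label{values}
Let $\psi$ be as in \eqref{profile}, and let $Q=-\psi/6$. Then $Q=2\Phi(\delta_0,W,Z)$, and $I_k(Q)=e_k(\alpha)+e_k(\beta)$ for $k=2,3,4$. The function $Q$ and each of its derivatives are bounded in $L^1\cap L^\infty$, uniformly in $\gamma_1$ and $\gamma_2$.
\end{lem}

\begin{proof}
We have $W'=W^2-\alpha^2$, $Z'=\beta^2Z^2-1$, and $WZ\le\alpha/\beta<1$. So Lemma \ref{super} applies, with $r=0$, to $\sigma_0=\delta_0Z/(1-WZ)$. Since
$$
\Delta=y_1y_2'(1-WZ),\qquad \Delta'=\delta_0y_1y_2=-\delta_0y_1y_2'Z,
$$
we get $\sigma_0=-\Delta'/\Delta$. Hence $Q=2\sigma_0'=2\Phi(\delta_0,W,Z)$.

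By the equations for $W$ and $Z$, each derivative of $\sigma_0$ of positive order has the form $f(W,Z)W'+g(W,Z)Z'$, where $f$ and $g$ are smooth on the rectangle $|W|\le\alpha$, $|Z|\le1/\beta$. This gives the uniform bounds.

Finally, $W$ is a kink of height $\alpha$ with $W^2-\alpha^2-W'=0$, so $I_k(2W')=e_k(\alpha)$ by \eqref{drop}. For $w=\sigma_0-W$, the equation $\sigma_0'=\sigma_0^2-2W\sigma_0-\delta_0$ becomes
$$
w^2-\beta^2-w'=2W',\qquad\text{and so}\qquad w^2-\beta^2+w'=Q.
$$
Since $\sigma_0\to\mp(\alpha+\beta)$ as $x\to\pm\infty$, the function $w$ is a kink of height $\beta$. Thus \eqref{drop} gives $I_k(Q)=I_k(2W')+e_k(\beta)$.
\end{proof}

\begin{lem}\label{compare}
Let $A_n$ and $B_n$ be continuous functions converging uniformly on $\R$ to positive constants $A$ and $B$, and let $x_n\in\R$. For large $n$ the solution of $z_n'=A_nz_n^2-B_n$ with $z_n(x_n)=0$ exists on $\R$, and
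$$
\sup_{x\in\R}\left|z_n(x)+\sqrt{B/A}\,\tanh\left(\sqrt{AB}\,(x-x_n)\right)\right|\to0.
$$
\end{lem}

\begin{proof}
Let $0<\epsilon<\min(A,B)$. For large $n$,
$$
(A-\epsilon)z_n^2-(B+\epsilon)\le z_n'\le(A+\epsilon)z_n^2-(B-\epsilon).
$$
By the comparison theorem, on each side of $x_n$ the function $z_n$ lies between the solutions of the two corresponding equations that vanish at $x_n$. These are the bounded functions
$$
-\sqrt{\tfrac{B\pm\epsilon}{A\mp\epsilon}}\,\tanh\left(\sqrt{(A\mp\epsilon)(B\pm\epsilon)}\,(x-x_n)\right).
$$
As $\epsilon\to0$ they converge, uniformly in $x-x_n$, to the function with $\epsilon=0$.
\end{proof}

\section{The value of the infimum}\label{sec:inf}

We begin with $b<0$. For $t\ge1$ write $t=m+\theta$, with $m$ an integer and $0\le\theta<1$. Let
$$
(\theta_1(t),\theta_2(t),\dots)=(1,\dots,1,\theta,0,0,\dots),
$$
where there are $m$ ones. Each $\theta_i$ is continuous in $t$. For any $\beta>0$,
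\begin{equation}\label{ratio}
\frac{\sum_ie_3(\beta\theta_i(t))}{\left(\sum_ie_2(\beta\theta_i(t))\right)^{5/3}}=-\mu h(t),\qquad h(t):=\frac{m+\theta^5}{(m+\theta^3)^{5/3}}.
\end{equation}
The function $h$ is continuous, $h(m)=m^{-2/3}$, and for $0<\theta<1$,
$$
\frac{h'}{h}=\frac{-5m\theta^2(1-\theta^2)}{(m+\theta^3)(m+\theta^5)}<0.
$$
So $h$ decreases strictly from $1$ to $0$. Consequently, for $(a,b)\in\Sigma$ with $b<0$ there are unique $\nu\ge1$ and $\beta>0$ such that the numbers $\beta_i=\beta\theta_i(\nu)$ satisfy
\begin{equation}\label{betas}
\sum_ie_2(\beta_i)=a,\qquad\sum_ie_3(\beta_i)=b.
\end{equation}
Parts 1, 2, and 3 of Theorem \ref{main} correspond, for $b<0$, to $\nu=1$, $1<\nu<2$, and $\nu\ge2$. Put $J_*=\sum_ie_4(\beta_i)$.

\begin{lem}\label{keylem}
There is an absolute constant $c_0>0$ such that, for every $q\in H^2$,
\begin{equation}\label{key}
c_0\sum_{i=1}^\infty|\kappa_i-\beta_i|^7\le I_4(q)-J_*+8\beta^2|I_3(q)-b|+16\beta^4|I_2(q)-a|.
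\end{equation}
\end{lem}

\begin{proof}
Let $m$ be the integer part of $\nu$, and set
$$
s=\min(\kappa_{m+1},\beta),\qquad P(t)=t^2(t^2-s^2)(t^2-\beta^2).
$$
Then
$$
e_4(\kappa)+4(s^2+\beta^2)e_3(\kappa)+16s^2\beta^2e_2(\kappa)=36\cdot2^7\int_0^\kappa P(t)\,dt.
$$
We form the same combination of the differences $I_k(q)-\sum_ie_k(\beta_i)$, apply Proposition \ref{trace}, and discard the nonnegative $R_k$. Since $s\le\beta$, this shows that the right side of \eqref{key} is at least
$$
36\cdot2^7\sum_{i=1}^\infty\int_{\beta_i}^{\kappa_i}P(t)\,dt.
$$

On $[0,\infty)$, the polynomial $P$ is negative exactly on the interval $(s,\beta)$, which is either empty or equal to $(\kappa_{m+1},\beta)$. There are two cases to consider.
\begin{itemize}
\item Suppose $\kappa_i>\beta_i$. Either $i\le m$ and $\beta_i=\beta$, or $i>m$ and $\kappa_i\le\kappa_{m+1}$. In both cases $P\ge0$ on $[\beta_i,\kappa_i]$.
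\item Suppose $\kappa_i<\beta_i$. Then $i\le m+1$, so $s\le\kappa_i<\beta_i\le\beta$, and $P\le0$ on $[\kappa_i,\beta_i]$.
\end{itemize}
Thus the $i$th integral equals the integral of $|P|$ over an interval of length $|\kappa_i-\beta_i|$. By an affine change of variable, this is at least $c|\kappa_i-\beta_i|^7$, where $c>0$ is the distance in $L^1(0,1)$ from $t^6$ to the polynomials of degree at most $5$.
\end{proof}

\begin{prop}\label{Jneg}
If $(a,b)\in\Sigma$ and $b<0$, then $J(a,b)=J_*$.
\end{prop}

\begin{proof}
Lemma \ref{keylem} gives $J(a,b)\ge J_*$. If $\nu<2$, the reverse inequality follows from Lemma \ref{values} with $\alpha=\beta_2$.

Suppose $\nu\ge2$, and let $m$ be its integer part. The potentials $\varphi_\kappa=-2\kappa^2\sech^2\kappa x$ depend continuously in $H^2$ on $\kappa\ge0$, and $I_k(\varphi_\kappa)=e_k(\kappa)$ by Lemma \ref{values}. For $|t-\nu|\le1$ and $L>0$, define
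$$
g_{t,L}(x)=\sum_{i=1}^{m+2}\varphi_{\beta\theta_i(t)}(x-iL).
$$
The $\varphi_\kappa$ with $0\le\kappa\le\beta$ form a compact subset of $H^2$, so they can be approximated uniformly by functions supported in a fixed interval. Also, $I_k$ is additive on functions with disjoint supports. Hence $I_k(g_{t,L})\to\sum_ie_k(\beta\theta_i(t))$ as $L\to\infty$, uniformly in $t$.

By \eqref{ratio}, the strict monotonicity of $h$, and the intermediate value theorem, for large $L$ we can choose $t_L\to\nu$ so that $g_L=g_{t_L,L}$ satisfies
$$
I_3(g_L)/I_2(g_L)^{5/3}=b/a^{5/3}.
$$
The scaling $g\mapsto\rho^2g(\rho x)$ multiplies $I_k$ by $\rho^{2k-1}$. So for suitable $\rho_L\to1$ the rescaled functions have exactly $I_2=a$ and $I_3=b$, while $I_4\to J_*$.
\end{proof}

\begin{prop}\label{Jpos}
If $a>0$ and $b\ge0$, then $J(a,b)=b^2/a$, and there is no minimizer.
\end{prop}

\begin{proof}
If $I_2(q)=a$ and $I_3(q)=b$, then \eqref{strict} with $\lambda=b/a$ gives $I_4(q)>b^2/a$. It remains to show that $J(a,b)\le b^2/a$.

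Fix a nonzero $\chi\in C_c^\infty(\R)$ with $\chi\ge0$, and fix $\xi_0>\sqrt{b/a}$. For $0\le\xi\le\xi_0$ and $L\ge1$, let
$$
g(x)=-cL^{-1/2}\chi(x/L)\cos\xi x,
$$
where $c>0$ is chosen so that $I_2(g)=a$. The integral $\int\chi(y)^2\cos^2(\xi Ly)\,dy$ is a positive continuous function of $\xi L$ with a positive limit at infinity, so $c$ is bounded. Therefore $\|g\|_\infty=O(L^{-1/2})$ and $\|g''+\xi^2g\|=O(L^{-1})$. It follows that
$$
I_3(g)=\xi^2a+o(1),\qquad I_4(g)=\xi^4a+o(1)
$$
as $L\to\infty$, uniformly in $\xi$.

For large $L$ we thus have $I_3(g)>b$ at $\xi=\xi_0$. At $\xi=0$ we have $I_3(g)=c_1L^{-2}-c_2L^{-1/2}$ with constants $c_1,c_2>0$, and this is negative for large $L$. So $I_3(g)=b$ for some $\xi=\xi_L$. Then $\xi_L^2\to b/a$, and $I_4(g)\to b^2/a$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

{\bf Proof of part 3.} The case $b\ge0$ is Proposition \ref{Jpos}. If $b<0$, then $\nu\ge2$, so $\beta_1=\beta_2=\beta$. By Proposition \ref{Jneg} and \eqref{key}, a minimizer would have $\kappa_1=\kappa_2=\beta>0$. This contradicts Lemma \ref{ground}.

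\bigskip

\noindent{\bf Proof of parts 1 and 2.} Here $1\le\nu<2$. Put
$$
\alpha=\beta_2=(\nu-1)\beta,\qquad C_1=4\alpha^2,\qquad C_2=4\beta^2.
$$
In part 1 we have $C_1=0$ and $C_2=(a/12)^{2/3}$. In part 2 we have $0<C_1<C_2$, and the uniqueness of this pair is the uniqueness of $(\nu,\beta)$ in \eqref{betas}. By Lemma \ref{values} and Proposition \ref{Jneg}, $J(a,b)=E_4(C_1,C_2)$, and all elements of $S(C_1,C_2)$ are minimizers.

Let $\{u_n\}$ be a minimizing sequence, and apply the construction \eqref{chain} to $q=-u_n/6$. We suppress the index $n$. All limits are taken as $n\to\infty$, and $o(1)$ denotes a function that tends to zero uniformly on $\R$.

\medskip

{\it Step 1: The remainder $r=q_3$ tends to zero uniformly.} Every $f\in H^2$ satisfies
$$
\|f'\|^2\le\tfrac1{18}I_3(f)+2\|f\|^{5/2}\|f'\|^{1/2},\qquad\|f''\|^2\le\tfrac1{18}I_4(f)+10\|f\|_\infty\|f'\|^2.
$$
So upper bounds for $I_2$, $I_3$, and $I_4$ give a bound in $H^2$. In particular, $q$ is bounded in $H^2$.

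By \eqref{key}, $\kappa_1\to\beta$ and $\kappa_2\to\alpha$. Hence, by \eqref{drop},
$$
I_k(r)=I_k(q)-e_k(\kappa_1)-e_k(\kappa_2)\to0\qquad(k=2,3,4).
$$
Thus $\|r\|\to0$ while $\|r'\|$ stays bounded, and so $r=o(1)$.

\medskip

{\it Step 2: The potential $q$ is uniformly close to a soliton profile.} Put $\sigma=w_1+w_2$ and $\delta=\kappa_1^2-\kappa_2^2$. Then \eqref{chain} gives
\begin{equation}\label{system}
w_2'=w_2^2-(\kappa_2^2+r),\qquad\sigma'=\sigma^2-2w_2\sigma-\delta,\qquad q=r+2\sigma'.
\end{equation}
The middle equation comes from equating the two expressions for $q_2$.

If $\alpha>0$, then for large $n$ the kink $w_2$ changes sign, and we let $\gamma_1$ be one of its zeros. Lemma \ref{compare} then gives $w_2=W+o(1)$, with $W$ as in \eqref{WZ}. If $\alpha=0$, then $W=0$ for any $\gamma_1$, and the same conclusion follows from \eqref{apriori}.

For large $n$ the function $\sigma$ also changes sign, since its limits at $\pm\infty$ are $\mp(\kappa_1+\kappa_2)$. Let $\gamma_2$ be one of its zeros, and let $z$ solve
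$$
z'=(\kappa_1^2+r)z^2-1,\qquad z(\gamma_2)=0.
$$
By Lemma \ref{compare}, $z$ exists on $\R$ for large $n$, and $z=Z+o(1)$. Since $WZ\le\alpha/\beta<1$, the function $1-w_2z$ is bounded below by a positive constant for large $n$.

By Lemma \ref{super}, $\delta z/(1-w_2z)$ solves the middle equation in \eqref{system}. It also vanishes at $\gamma_2$, so it equals $\sigma$. Therefore
$$
q=r+2\Phi(\delta,w_2,z)=2\Phi(\delta_0,W,Z)+o(1)=Q+o(1).
$$
Here $-6Q\in S(C_1,C_2)$ by Lemma \ref{values}, and the parameters $\gamma_1,\gamma_2$ of $Q$ depend on $n$.

\medskip

{\it Step 3: The difference $f=q-Q$ tends to zero in $H^2$.} We know that $\|f\|_\infty\to0$ and that $I_k(q)-I_k(Q)\to0$ for $k=2,3,4$. By the uniform bounds in Lemma \ref{values}, $f$ is bounded in $H^2$, and
$$
\int fQ\to0,\qquad\int f''Q''=\int fQ''''\to0.
$$
Hence
$$
\|f\|^2=\|q\|^2-\|Q\|^2-2\int fQ\to0,
$$
and then $\|f'\|^2\le\|f\|\,\|f''\|\to0$. Since the cubic and quartic terms of $I_4$ are Lipschitz on bounded subsets of $H^1$, the relation $I_4(q)-I_4(Q)\to0$ now gives $\|q''\|^2-\|Q''\|^2\to0$. Finally,
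$$
\|f''\|^2=\|q''\|^2-\|Q''\|^2-2\int f''Q''\to0.
$$
Thus $d(u_n,S(C_1,C_2))\le6\|f\|_{H^2}\to0$, and Theorem \ref{main} is proved. \qed

\bigskip

\noindent{\bf Proof of Corollary \ref{stab}.} The KdV equation is globally well-posed in $H^2$, and its flow conserves $E_2$, $E_3$, and $E_4$ \cite{BS}. The pair $(a,b)=(E_2(C_1,C_2),E_3(C_1,C_2))$ has $\nu=1+\sqrt{C_1/C_2}\in(1,2)$, so part 2 of Theorem \ref{main} applies to it. Let $u_n$ be solutions with $d(u_n(0),S)\to0$, and let $t_n$ be any times. Since $S$ is bounded in $H^2$,
$$
E_k(u_n(t_n))=E_k(u_n(0))\to E_k(C_1,C_2)\qquad(k=2,3,4).
$$
So $\{u_n(t_n)\}$ is a minimizing sequence, and $d(u_n(t_n),S)\to0$. This is equivalent to the assertion. \qed

\end{document}
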